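# A short proof of the Flandoli–Grotto–Luo theorem on the damped 2D Euler equation with cylindrical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Grotto and Luo solved the Fokker–Planck equation of the 2D Euler equation with friction and space-time white noise, for $L\log L$ and $L^p$ initial densities. They proved exponential decay of entropy and variance, and constructed weak solutions of the stochastic equation with these marginals. We obtain all these results from one process with white-noise marginals, built by alternating a truncated Euler flow with an Ornstein–Uhlenbeck motion. Reweighting this process at time zero then handles every initial density at once. No approximate Fokker–Planck equation is solved, and the initial density is never approximated.

## 1. Statement and background

### Setting

Fix $\alpha\ge0$ and $\delta>0$. On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$, with normalized Haar measure, consider the equation for a mean-zero vorticity
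$$
d\omega+(K*\omega)\cdot\nabla\omega\,dt=-\alpha\omega\,dt+\sqrt{2\alpha}\,dW .
$$
Here $W$ is a cylindrical Wiener process on mean-zero $L^2(\mathbb T^2)$, and $K*v=\nabla^\perp\Delta^{-1}v$. The Biot–Savart kernel $K$ is odd and satisfies $|K(z)|\le C/|z|$. Hence, for smooth $\phi$, the kernel
$$
H_\phi(y,z)=\tfrac12\big(\nabla\phi(y)-\nabla\phi(z)\big)\cdot K(y-z)
$$
is symmetric, has integral zero, and is bounded by $C\|\phi\|_{C^2}$. For smooth $v$,
$$
\langle v\otimes v,H_\phi\rangle=-\langle (K*v)\cdot\nabla v,\phi\rangle. \tag{1}
$$

Let $(e_j)_{j\ge1}$ list the functions $\sqrt2\cos(k\cdot y)$ and $\sqrt2\sin(k\cdot y)$, with one $k$ from each pair $\pm k\ne0$, in order of nondecreasing $|k|_\infty$. Identify $\omega$ with its coordinates $x_j=\langle\omega,e_j\rangle$, and put $E=H^{-1-\delta}(\mathbb T^2)$. Then
$$
\|e_j\|_{C^2}\le Cj,\qquad \|x\|_E^2\asymp\sum_j j^{-1-\delta}x_j^2. \tag{2}
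$$
White noise is the measure $\mu=N(0,1)^{\otimes\mathbb N}$ on $\mathbb R^{\mathbb N}$, and $\mu(E)=1$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The nonlinear term $B_\phi(\omega)=\langle\omega\otimes\omega,H_\phi\rangle$ is defined $\mu$-almost everywhere by smoothing $H_\phi$. We construct it in Section 2.

Let $\mathcal{FC}_b$ be the smooth functions of finitely many coordinates that are bounded with all their derivatives. On this class the generator is
$$
\mathcal A\varphi=\sum_j\big[(B_{e_j}-\alpha x_j)\,\partial_j\varphi+\alpha\,\partial_j^2\varphi\big].
$$
As in [FGL], a *weak solution of the Fokker–Planck equation* with datum $\rho_0$ is a function $\rho\in L^1_{\rm loc}(\mathbb R_+;L^1(\mu))$ such that, for all $\varphi\in\mathcal{FC}_b$ and $\chi\in C^1_c(\mathbb R_+)$, we have $\rho\,\mathcal A\varphi\in L^1_{\rm loc}(\mathbb R_+;L^1(\mu))$ and
$$
\chi(0)\int\rho_0\varphi\,d\mu+\int_0^\infty\!\!\int\rho_t\big(\chi'(t)\varphi+\chi(t)\mathcal A\varphi\big)\,d\mu\,dt=0. \tag{3}
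$$

**Theorem 1.** *There are linear operators $U_t$ on $L^1(\mu)$, $t\ge0$, preserving positivity and integrals, such that $\rho_t=U_t\rho_0$ has the following properties.*

**(A)** *If $0\le\rho_0\in L\log L(\mu)$, then $\rho$ is a weak solution of the Fokker–Planck equation, and for every $t\geq 0$,*
$$
\int\rho_t\log\rho_t\,d\mu\le e^{-2\alpha t}\int\rho_0\log\rho_0\,d\mu+(1-e^{-2\alpha t})\,\|\rho_0\|_1\log\|\rho_0\|_1 .
$$
*If also $\|\rho_0\|_1=1$, then $\|\rho_t-1\|_1\le e^{-\alpha t}\big(2\int\rho_0\log\rho_0\,d\mu\big)^{1/2}$.*

**(B)** *If $\rho_0\in L^p(\mu)$ with $p>1$, of any sign, then $\rho$ is a weak solution and $\|\rho_t\|_p\le\|\rho_0\|_p$ for every $t$. If $p=2$ and $\bar\rho_0=\int\rho_0\,d\mu$, then*
$$
\|\rho_t-\bar\rho_0\|_2\le e^{-\alpha t}\|\rho_0-\bar\rho_0\|_2 .
$$

**(C)** *If $\rho_0$ is any probability density, there is a filtered probability space carrying a cylindrical Wiener process $W$ and an adapted process $\omega$ with paths in $C(\mathbb R_+;E)$, such that $\omega_t$ has law $\rho_t\mu$ for every $t$. For each $\phi\in C^\infty(\mathbb T^2)$, almost surely, for all $t$,*
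$$
\langle\omega_t,\phi\rangle=\langle\omega_0,\phi\rangle+\int_0^t\big[B_\phi(\omega_s)-\alpha\langle\omega_s,\phi\rangle\big]ds+\sqrt{2\alpha}\,\langle W_t,\phi\rangle. \tag{4}
$$

### Previous results

For $\alpha=0$, solutions with white-noise marginals are due to Albeverio and Cruzeiro [AC]. Flandoli [F] constructed them in the form (4) and allowed bounded continuous initial densities. Da Prato, Flandoli and Röckner [DFR] solved the continuity equation in $L\log L$. For $\alpha>0$, Grotto [G] constructed stationary solutions from point vortices.

Parts (A), (B) and (C) correspond to the main results of Flandoli, Grotto and Luo [FGL, Theorems 2.4–2.6]. There the estimates and the identification of marginals hold for almost every $t$, and (C) is proved on bounded time intervals for $\rho_0\in L^p$, $p>1$. Theirs is the only proof of the full result that I know. The later general theory of energy solutions in [GPP] requires the dissipation to control the nonlinearity, which friction does not do.

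### What is new

The contribution is the proof, which rests on two observations.

1. A truncated Euler flow preserves $\mu$, entropy and variance. An Ornstein–Uhlenbeck step preserves $\mu$ and contracts entropy and variance. Alternating them gives the decay estimates by composition, without differentiating a density.
2. If $X$ is a solution with $X_t\sim\mu$ for all $t$, then $\rho_t(X_t)=\mathbb E[\rho_0(X_0)\mid X_t]$ solves the Fokker–Planck equation. So only one limit is needed, and it is taken at equilibrium.

The same argument gives the small improvements in Theorem 1. The statements hold at every time, the solution is linear in the datum, and (C) holds globally for $L^1$ densities. As in [FGL], no uniqueness is asserted.

The individual devices are known. Alternating Hamiltonian and Ornstein–Uhlenbeck steps is a Lie–Trotter splitting familiar from Hamiltonian Monte Carlo [H, M]. Reweighting at time zero is used to estimate Galerkin approximations in [GP, GT]. The exponential integrability of $B_\phi$ and its pairing with $L\log L$ come from [DFR]. Its description as a double Wiener integral is in [G].

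Besides basic measure theory and Itô calculus, we use Kolmogorov's tightness criterion, the theorems of Prokhorov and Skorokhod, Pinsker's inequality, and the classical Ornstein–Uhlenbeck estimate (7) below. Everything concerning the Euler nonlinearity on white noise is proved here.

## 2. Preliminaries

### The nonlinear term

For a real symmetric matrix $a$ with $\|a\|^2=\sum_{l,m\ge1}a_{lm}^2<\infty$, put
$$
Q_a^N(x)=\sum_{l,m\le N}a_{lm}(x_lx_m-\delta_{lm}).
$$

**Lemma 2.** *The sequence $Q_a^N$ converges in $L^2(\mu)$ to a limit $Q_a=Q_a^\infty$. For $a\neq0$, $N\le\infty$ and $1\le q<\infty$,*
$$
\int\exp\Big(\frac{|Q_a^N|}{4\|a\|}\Big)d\mu\le3,\qquad\text{and hence}\qquad\|Q_a^N\|_q\le C_q\|a\|.
$$

*Proof.* The functions $x_lx_m-\delta_{lm}$, $l\le m$, are orthogonal and bounded in $L^2(\mu)$. This gives convergence. Let $\lambda_i$ be the eigenvalues of $(a_{lm})_{l,m\le N}$ and let $s=\pm1/(4\|a\|)$. Since $-u-\log(1-u)\le u^2$ for $|u|\le\frac12$,
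$$
\int e^{sQ_a^N}d\mu=\prod_i e^{-s\lambda_i}(1-2s\lambda_i)^{-1/2}\le e^{2s^2\sum_i\lambda_i^2}\le e^{1/8}.
$$
Add the bounds for the two signs. Fatou's lemma covers $N=\infty$. ∎

For a symmetric kernel $G$, let $a(G)_{lm}=\langle e_l\otimes e_m,G\rangle$. Bessel's inequality gives $\|a(G)\|\le\|G\|_{L^2}$. Define
$$
B_\phi^N=Q^N_{a(H_\phi)},\qquad B_\phi=Q_{a(H_\phi)},
$$
and fix Borel versions. These are linear in $\phi$, and
$$
\|B_\phi^N\|_q+\|B_\phi\|_q\le C_q\|\phi\|_{C^2}. \tag{5}
$$

This is the nonlinear term of [F, FGL]. There it is defined as $\lim_n\langle\omega\otimes\omega,G_n\rangle$, for smooth symmetric $G_n\to H_\phi$ in $L^2$ with $\int G_n(y,y)\,dy\to0$. Expanding in the mean-zero basis gives
$$
\langle\omega\otimes\omega,G_n\rangle-B_\phi=Q_{a(G_n-H_\phi)}+\int G_n(y,y)\,dy-\iint G_n .
$$
By Lemma 2, this tends to zero in every $L^q(\mu)$, $q<\infty$. By Hölder's inequality, it tends to zero in $L^1(\rho\mu)$, uniformly over densities $\rho$ bounded in $L^p(\mu)$, $p>1$.

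### The truncated Euler flow

Define a vector field $V^N$ on $\mathbb R^{\mathbb N}$ by $V_j^N=B^N_{e_j}$ for $j\le N$ and $V^N_j=0$ for $j>N$. The next lemma is classical; see [AC].

**Lemma 3.** *The field $V^N$ generates a global flow $(\Phi^N_t)_{t\in\mathbb R}$ that preserves $\mu$.*

*Proof.* It suffices to work in $\mathbb R^N$. Since $K*e_l$ is a multiple of $\nabla^\perp e_l$, identity (1) gives $a(H_\phi)_{ll}=0$. Thus each $V^N_j$, $j\le N$, is a harmonic polynomial and equals $\langle v\otimes v,H_{e_j}\rangle$, where $v=\sum_{l\le N}x_le_l$. Since $K*v$ is divergence free,
$$
x\cdot V^N(x)=-\langle(K*v)\cdot\nabla v,v\rangle=0 .
$$
Taking the Laplacian in $x$ gives $0=2\operatorname{div}V^N+x\cdot\Delta V^N=2\operatorname{div}V^N$. So the flow preserves the Euclidean norm and Lebesgue measure. It is therefore global and preserves the standard Gaussian measure. ∎

### The Ornstein–Uhlenbeck semigroup

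We treat variance and entropy together. Put
$$
D(f)=\int\Psi(f)\,d\mu-\Psi\Big(\int f\,d\mu\Big),
$$
where either $\Psi(r)=r^2$, or $\Psi(r)=r\log r$ and $f\ge0$. The functional $\int\Psi(f)\,d\mu$ is convex, and it is lower semicontinuous on $L^1(\mu)$ by Fatou's lemma. Hence
$$
f_n\rightharpoonup f\text{ weakly in }L^1(\mu)\quad\Longrightarrow\quad D(f)\le\liminf_n D(f_n). \tag{6}
$$

The Ornstein–Uhlenbeck operators $P_sf(x)=\int f\big(e^{-s}x+\sqrt{1-e^{-2s}}\,z\big)\mu(dz)$ are symmetric with respect to $\mu$ and satisfy
$$
D(P_sf)\le e^{-2s}D(f). \tag{7}
$$
For functions of finitely many variables, this is the standard equivalent form of the Gaussian Poincaré and logarithmic Sobolev inequalities [BGL, Propositions 4.1.1 and 5.5.1, Theorems 4.2.5 and 5.2.1]. The same two inequalities are used in [FGL]. For general $f$, apply (7) to $f_n=\mathbb E_\mu[f\mid x_1,\dots,x_n]$. Jensen's inequality gives $D(f_n)\le D(f)$, and $P_sf_n\to P_sf$ in $L^1$, so (6) gives (7) for $f$.

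### Limits with a fixed law

The following folklore lemma lets us treat integrable functions as if they were continuous. We give $\mathbb R^{\mathbb N}$ the product topology.

**Lemma 4.** *Suppose $Y_N\to Y$ almost surely in $\mathbb R^{\mathbb N}$, and all these variables have law $\mu$. If $g_N\to g$ in $L^1(\mu)$, then $\mathbb E|g_N(Y_N)-g(Y)|\to0$.*

*Proof.* For bounded continuous $h$, the expectation is at most
$$
\|g_N-g\|_1+2\|g-h\|_1+\mathbb E|h(Y_N)-h(Y)|.
$$
The first and last terms tend to zero, and such $h$ are dense in $L^1(\mu)$. ∎

## 3. One solution at equilibrium

Let $Y$ be any process with $Y_t\sim\mu$ for all $t$. For $f\in L^1(\mu)$, define $U_t^Yf\in L^1(\mu)$ by
$$
(U_t^Yf)(Y_t)=\mathbb E[f(Y_0)\mid Y_t].
$$
As a conditional expectation, $U^Y_t$ is linear, preserves positivity and integrals, and contracts every $L^p(\mu)$. Whenever $f(Y_0)g(Y_t)$ is integrable, $g\,U_t^Yf$ is integrable too, and
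$$
\int g\,U_t^Yf\,d\mu=\mathbb E[f(Y_0)g(Y_t)]. \tag{8}
$$

**Proposition 5.** *There are a cylindrical Wiener process $W$ and an adapted process $X$ with paths in $C(\mathbb R_+;E)$ that solve (4), such that $X_t\sim\mu$ and*
$$
D(U^X_tf)\le e^{-2\alpha t}D(f) \tag{9}
$$
*for all $t\ge0$, both choices of $D$, and all $f$ with $D(f)<\infty$.*

*Proof.* **Step 1: alternate the two motions.** Put
$$
\theta_N(t)=(-1)^{\lfloor Nt\rfloor},\qquad\tau_N(t)=\int_0^t(1-\theta_N(s))\,ds .
$$
The clock $\tau_N$ is nondecreasing and 2-Lipschitz, and $0\le t-\tau_N(t)\le1/N$. Take $X_0^N\sim\mu$ and, independently, a sequence $W=(W^j)$ of independent Brownian motions. Define $X^N$ by
$$
X_t^{N,j}=X_0^{N,j}+\int_0^t\big[(1+\theta_N)V_j^N(X_s^N)-\alpha(1-\theta_N)X_s^{N,j}\big]ds+\sqrt{2\alpha}\,W^j_{\tau_N(t)}. \tag{10}
$$
This equation is solved explicitly. Write $U^N=U^{X^N}$, and let $s=n/N$ and $0\le r\le1/N$.

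- If $n$ is even, then $X^N_{s+r}=\Phi^N_{2r}(X^N_s)$. This preserves $\mu$ by Lemma 3, and $U^N_{s+r}f=(U^N_sf)\circ\Phi^N_{-2r}$. So $D$ is unchanged.
- If $n$ is odd, then $X^N_{s+r}=e^{-2\alpha r}X_s^N+\sqrt{1-e^{-4\alpha r}}\,\zeta$, with $\zeta\sim\mu$ independent of $(X^N_u)_{u\le s}$. This preserves $\mu$, and $U^N_{s+r}f=P_{2\alpha r}U^N_sf$ by symmetry of $P_{2\alpha r}$. By (7), $D$ is multiplied by at most $e^{-4\alpha r}$.

By induction on $n$, for all $t$,
$$
X^N_t\sim\mu,\qquad D(U^N_tf)\le e^{-2\alpha\tau_N(t)}D(f). \tag{11}
$$

**Step 2: extract a limit.** Since $X^N_t\sim\mu$, Minkowski's inequality in (10) and the bound (5) give
$$
\|X_t^{N,j}-X_s^{N,j}\|_{L^4(\mathbb P)}\le C_j\big(|t-s|+|t-s|^{1/2}\big),
$$
uniformly in $N$. By Kolmogorov's criterion, each coordinate is tight in $C(\mathbb R_+)$. Thus $(X^N,W)$ is tight in the countable product $C(\mathbb R_+)^{\mathbb N}\times C(\mathbb R_+)^{\mathbb N}$.

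By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies $(X^N,W^N)$ converging almost surely to some $(X,W)$. The copies still satisfy (10) and (11). In particular, $X_t\sim\mu$ for every $t$.

Since $\tau_N(r)\le r$, the increments of $W^N$ after time $s$ are independent of $(X^N_r,W^N_r)_{r\le s}$. Independence passes to the limit. So $W$ is a cylindrical Wiener process for the filtration $\mathcal F_s=\sigma(X_r,W_r:r\le s)$.

**Step 3: pass to the limit in the equation.** If $g_N\to g$ in $L^1(\mu)$, then
$$
\Big|\int_0^t(1\pm\theta_N)g_N(X_s^N)\,ds-\int_0^tg(X_s)\,ds\Big|
\le2\int_0^t|g_N(X^N_s)-g(X_s)|\,ds+\Big|\int_0^t\theta_N\,g(X_s)\,ds\Big| .
$$
The first term on the right tends to zero in mean, by Lemma 4 and dominated convergence in $s$. The second tends to zero almost surely. Indeed, $g(X_\cdot)\in L^1(0,t)$ almost surely, and $\int_0^t\theta_Nh\,ds\to0$ for step functions $h$, hence for all $h\in L^1(0,t)$.

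Apply this with $g_N=V^N_j\to B_{e_j}$ and with $g_N=x_j$. Also $W^{N,j}_{\tau_N(t)}\to W^j_t$. Thus (10) gives
$$
X^j_t=X^j_0+\int_0^tb_j(X_s)\,ds+\sqrt{2\alpha}\,W^j_t,\qquad b_j=B_{e_j}-\alpha x_j. \tag{12}
$$
This proves (4) for trigonometric polynomials. For smooth $\phi$, the Fourier sums converge to $\phi$ in $C^2$. By (5) and $X_s\sim\mu$, every term of (4) then converges in $L^2(\mathbb P)$. These identities hold almost surely for each $t$, and so for all $t$ simultaneously once both sides are continuous. For (12) that is already known. For (4) it follows from Step 5.

**Step 4: pass to the limit in the decay estimate.** Let $f\in L^1(\mu)$ and $g\in L^\infty(\mu)$. By Lemma 4, $f(X_0^N)\to f(X_0)$ in $L^1(\mathbb P)$, and $g(X^N_t)\to g(X_t)$ boundedly in probability. By (8),
$$
U^N_tf\rightharpoonup U^X_tf\quad\text{weakly in }L^1(\mu).
$$
Now (6) and (11) give (9).

**Step 5: continuity in $E$.** Fix $T$ and $j$. Put $m=j^2$ and $t_i=iT/m$. Use (12) from the last grid point before $t$, and apply Cauchy–Schwarz:
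$$
\sup_{t\le T}|X^j_t|^2\le3\max_{0\le i<m}|X^j_{t_i}|^2+\frac{3T}{m}\int_0^Tb_j(X_s)^2\,ds+24\alpha\sup_{t\le T}|W^j_t|^2 .
$$
By (2) and (5), $\|b_j\|_2\le Cj$. So the last two terms have expectations bounded uniformly in $j$. Each $X^j_{t_i}$ is standard Gaussian, so Jensen's inequality gives
$$
\mathbb E\max_i|X^j_{t_i}|^2\le4\log\sum_i\mathbb E\,e^{|X^j_{t_i}|^2/4}=4\log(\sqrt2\,m).
$$
Therefore
$$
\mathbb E\sum_jj^{-1-\delta}\sup_{t\le T}|X_t^j|^2\le C_{T,\alpha}\sum_jj^{-1-\delta}(1+\log j)<\infty .
$$
By (2), almost surely the series $\sum_jX^j_te_j$ converges in $E$ uniformly on $[0,T]$. Its sum is continuous. ∎

## 4. Proof of Theorem 1

Take $(X,W)$ from Proposition 5, and set $U_t=U^X_t$ and $\rho_t=U_t\rho_0$. By (8) and Fubini's theorem, $t\mapsto\rho_t$ is weakly measurable in $L^1(\mu)$. It is measurable because $L^1(\mu)$ is separable.

**The estimates.** We have already noted that $U_t$ contracts $L^p$ and preserves positivity and integrals. The entropy bound in (A) and the $L^2$ bound in (B) are the two cases of (9). The $L^1$ bound follows from Pinsker's inequality $\|f-1\|_1^2\le2\int f\log f\,d\mu$ for probability densities $f$.

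**The Fokker–Planck equation.** Assume $|\rho_0|\in L\log L(\mu)$, which covers both (A) and (B). Let $\varphi\in\mathcal{FC}_b$. By Lemma 2, $e^{\varepsilon|\mathcal A\varphi|}\in L^1(\mu)$ for some $\varepsilon>0$. Young's inequality $uv\le u\log(1+u)+e^v$, for $u,v\ge0$, gives
$$
\varepsilon\int|\rho_s\mathcal A\varphi|\,d\mu\le\varepsilon\,\mathbb E|\rho_0(X_0)\mathcal A\varphi(X_s)|\le\int\Big(|\rho_0|\log(1+|\rho_0|)+e^{\varepsilon|\mathcal A\varphi|}\Big)d\mu. \tag{13}
$$
The right side is finite and independent of $s$. This is the required integrability.

By (12) and the finite-dimensional Itô formula,
$$
M_t=\varphi(X_t)-\varphi(X_0)-\int_0^t\mathcal A\varphi(X_s)\,ds=\sqrt{2\alpha}\sum_j\int_0^t\partial_j\varphi(X_s)\,dW^j_s
$$
is a martingale. The product $\rho_0(X_0)M_t$ is integrable by (13). It has mean zero because $\rho_0(X_0)$ is $\mathcal F_0$-measurable. By (8), this says
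$$
\int\rho_t\varphi\,d\mu=\int\rho_0\varphi\,d\mu+\int_0^t\!\!\int\rho_s\,\mathcal A\varphi\,d\mu\,ds\qquad(t\ge0).
$$
Multiplying by $\chi'(t)$ and integrating gives (3). This proves (A) and (B).

**The stochastic equation.** Let $\rho_0$ be a probability density. Put $\omega=X$ and
$$
d\widetilde{\mathbb P}=\rho_0(X_0)\,d\mathbb P .
$$
Path continuity and (4) are almost sure statements, so they persist under $\widetilde{\mathbb P}\ll\mathbb P$. The density is $\mathcal F_0$-measurable, so the increments of $W$ after time $s$ keep their law and remain independent of $\mathcal F_s$. Thus $W$ is still a cylindrical Wiener process. Finally, (8) says that $\omega_t$ has law $\rho_t\mu$ under $\widetilde{\mathbb P}$. This proves (C). ∎

## 5. Comparison with the original proof

| Task | In [FGL] | Here |
|---|---|---|
| Initial density | Truncated, projected and smoothed | Used as a weight |
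| Decay and $L^p$ bounds | Cut-off drifts and three differential estimates for finite-dimensional PDEs | Composition of explicit steps, and Jensen's inequality |
| Fokker–Planck solution | Two successive weak limits, for $L\log L$ and again for $L^p$; Orlicz-norm convergence | Itô's formula |
| Tightness | Density bounds, fractional Sobolev spaces in time, and Simon's compactness theorem | Kolmogorov's criterion for scalar processes, with Step 5 for continuity |
| Limit of the nonlinearity | Separate arguments for densities and for paths | Lemma 4 |

The process in [FGL, Theorem 2.6] is attached to a Fokker–Planck solution obtained from their existence proof, just as ours is in (C). Since uniqueness is unknown, the two constructions could select different solutions. The following complement, which is not needed for Theorem 1, shows that our argument also covers theirs.

Their solutions are weak subsequential limits $\tilde\rho$, in $L^1([0,T]\times E)$, of the densities $\rho^n_t$ of the Galerkin equations
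$$
dY^j=(V^n_j(Y)-\alpha Y^j)\,dt+\sqrt{2\alpha}\,dW^j,\qquad j\le n. \tag{14}
$$
The initial probability densities $\rho_0^n$ depend on $x_1,\dots,x_n$ and converge to $\rho_0$ in $L^1(\mu)$; see [FGL, Section 5].

**Proposition 6.** *For any such $\tilde\rho$, the process in Proposition 5 can be chosen so that $\tilde\rho_t=U^X_t\rho_0$ for almost every $t\in[0,T]$. The solution in (C) then has law $\tilde\rho_t\mu$ at those times.*

*Proof.* Fix $n$ and run Steps 1–4 with the fixed field $V^n$ in place of $V^N$. This gives a process $Y^n$ with marginals $\mu$ that satisfies (9), and satisfies (12) with $V^n_j$ in place of $B_{e_j}$. Its first $n$ coordinates solve (14), which has pathwise uniqueness because its coefficients are locally Lipschitz. The other coordinates are stationary Ornstein–Uhlenbeck processes independent of these. Reweighting as in Section 4 therefore gives $\rho^n_t=U^{Y^n}_t\rho^n_0$.

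The processes $Y^n$ satisfy (10) and (11) with $\theta_n=0$ and $\tau_n(t)=t$. So Steps 2–5 apply to them, along the subsequence defining $\tilde\rho$, and produce a process $X$ as in Proposition 5. The operators $U^{Y^n}_t$ contract $L^1$, so Step 4 gives $\rho^n_t\rightharpoonup U^X_t\rho_0$ for every $t$. Dominated convergence in $t$ identifies this limit with $\tilde\rho$. ∎
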